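# Connectivity of random unlabelled graphs from bridge-addable classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random unlabelled graphs from a class that is closed under adding an edge between two components. Our main result shows that such a graph is connected with probability at least $11/37$, for every class and every number $n$ of vertices. This proves a conjecture of McDiarmid, who obtained the bound $1/(2n)$, and the constant is best possible. The same bound holds when graphs are counted up to an arbitrary permutation group. We also find the optimal exponential rate of decay for the number of components, which is given by Otter's tree constant. The results extend to weighted graphs, to maps, and to simply generated unrooted plane forests.

## 1. Introduction

Random unlabelled structures are usually studied through their generating series: one controls the symmetries and then compares the structure with a rooted model. Ramzews and Stufler [11] did this for weighted unrooted plane trees, assuming that the series of weights has a positive radius of convergence. Similarly, a random multiset of connected unlabelled structures has a giant component and a bounded remainder if the counting sequence is subexponential [13]. Such results start from analytic information about the class.

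For labelled graphs, the most basic question about components can be answered without this information. A class is *bridge-addable* if it is closed under adding an edge between two different components. Examples are forests, planar graphs, graphs on a given surface, and triangle-free graphs. McDiarmid, Steger and Welsh [7] showed that a uniform labelled graph from any such class is connected with probability at least $1/e$. Chapuy and Perarnau [3] proved the asymptotically sharp bound $e^{-1/2}+o(1)$.

McDiarmid conjectured that the unlabelled connection probability is also bounded below by an absolute constant [6, Conjecture 1]. The problem dates from 2014, and the best general bound known to us is his estimate $1/(2n)$ [6, Theorem 5]. The labelled proof uses the fact that a disconnected graph can receive a bridge in many ways. Up to isomorphism, a symmetric graph may have just one such extension, and an arbitrary class may consist mostly of symmetric graphs.

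We prove the conjecture and determine the optimal constant. The proof does not estimate symmetries at all. It constructs linear injections that commute with every relabelling.

Deducing inequalities between numbers of orbits from such injections is a classical method. It underlies the proofs of the Livingstone–Wagner theorem [5] in [2, 4]; see also Stanley [12]. For forests, the injectivity statement that we start from is the rank question raised by Pouzet and Thiéry [10, Problème 4.2]. We need it for arbitrary graphs and include a proof. We then read it as saying that a certain commutative product is free. This viewpoint was suggested by a theorem of Bergeron and Loday [1] on the symmetrised grafting of rooted trees.

### Outline of the paper

Section 2 states the main theorem, and Section 3 derives it from three lemmas. Section 4 gives applications to weighted and embedded graphs. Section 5 sets up the linear algebra. The lemmas are proved in Section 6 and the applications in Section 7.

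### Notation

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. The *size* $|G|$ of a graph is its number of vertices, and $\kappa(G)$ is its number of components. To *add a bridge* is to add an edge between two different components.

We write $\mathscr G_k[V]$ for the set of graphs with vertex set $V$ and $k$ components, and $\mathscr G_k$ when $V=[n]$. For a finite set $\mathscr S$, let $\mathbb Q\mathscr S$ be the vector space with basis $\mathscr S$.

Let $t_k$ be the number of unlabelled trees of size $k$. Otter [8] proved that, for some $c>0$,
$$t_k\sim c\,k^{-5/2}\rho^{-k},\qquad \rho\approx 0.3383 . \tag{1.1}$$

## 2. Main result

Fix $n\ge1$ and a group $\Gamma$ of permutations of $[n]$. Let $\mathscr A$ be a non-empty, bridge-addable, $\Gamma$-invariant set of graphs on $[n]$. Let $a_k$ be the number of $\Gamma$-orbits in $\mathscr A$ whose graphs have $k$ components, and let $\mathcal R$ be a uniformly chosen $\Gamma$-orbit in $\mathscr A$.

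If $\Gamma$ is the symmetric group, then $\mathcal R$ is a uniform unlabelled graph from the class. Other groups give labelled graphs, unlabelled vertex-coloured graphs, or graphs up to rotation of the labels.

**Theorem 2.1.** *For all $n$, $\Gamma$ and $\mathscr A$ as above,*
$$\mathbb P(\mathcal R\text{ is connected})\ge \frac{11}{37}. \tag{2.1}$$
*Moreover, $a_1\ge a_2\ge a_3\ge\cdots$, and there is an absolute constant $C$ such that*
$$a_k\le \rho^{k}\exp\!\big(Ck^{2/3}\log k\big)\,a_1\qquad\text{for all }k\ge2. \tag{2.2}$$

Both bounds are optimal. For unlabelled forests on seven vertices,
$$(a_1,\dots,a_7)=(11,11,7,4,2,1,1),$$
so equality holds in (2.1). For unlabelled forests on $k$ vertices we have $a_k/a_1=1/t_k$. By (1.1), the number $\rho$ in (2.2) therefore cannot be decreased.

In particular, the number of components has a uniform exponential tail. For labelled graphs it has a Poisson tail [7]. Theorem 4.1 shows a consequence of this difference.

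**Remark 2.2.** We do not determine the best constant for unlabelled graphs as $n\to\infty$. It is not given by forests, whose connection probability tends to a number $\tau>1/2$ [9]. Indeed, for $n\ge6$, the graphs obtained by adding bridges to $K_{n-3}$ and three isolated vertices form $15$ isomorphism classes, of which $7$ are connected. McDiarmid's further conjecture, that $\tau$ is the right asymptotic constant for decomposable classes [6, Conjecture 2], is not addressed here.

## 3. Proof strategy

The starting point is that adding a bridge in all possible ways loses no information.

**Lemma 3.1.** *For every finite set $V$, the linear map $\mathbb Q\mathscr G_2[V]\to\mathbb Q\mathscr G_1[V]$ that sends a graph $F$ to the sum of all graphs obtained from $F$ by adding one bridge is injective.*

After a change of basis, connected graphs then behave like binary trees, and adding a bridge amounts to joining two binary trees under a new root. We join the components of a graph in patterns that can be recognised from the result. This gives the following inequalities, all of which are equalities for unlabelled forests on seven vertices, except that (a) is tight there only for $k=1,6$ and in its second part.

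**Lemma 3.2.** *The numbers $a_k$ satisfy:*

(a) $a_{k+1}\le a_k$ *for all* $k\ge1$, *and* $2a_7\le a_5$;

(b) $a_3+a_4+\sum_{k\ge8}a_k\le a_1$;

(c) $3a_5+3a_6+2a_7\le a_1$.

When there are many components, we join them along arbitrary trees.

**Lemma 3.3.** *If $L\ge2$ and $k>L^2$, then $t_L\,a_k\le 3a_{k-L}$.*

*Proof of Theorem 2.1.* By parts (a) and (c) of Lemma 3.2,
$$11a_7\le 3a_5+3a_6+2a_7\le a_1 .$$
Using (c) again,
$$3(a_5+a_6+a_7)\le a_1+a_7\le\tfrac{12}{11}a_1 .$$
Together with $a_2\le a_1$ and (b), this gives
$$\sum_{k\ge1}a_k\le \Big(1+1+1+\frac4{11}\Big)a_1=\frac{37}{11}\,a_1,$$
which is (2.1). The monotonicity is part (a).

For (2.2), put $L=\lceil k^{1/3}\rceil$ and apply Lemma 3.3 until the index is at most $L^2$. The number $j$ of steps satisfies $k-L^2\le jL\le k$. By (1.1), we have $3/t_L\le\rho^L L^{C'}$ for an absolute constant $C'$. Hence
$$a_k\le(3/t_L)^j\,a_1\le\rho^{\,k-L^2}L^{C'k/L}\,a_1,$$
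and (2.2) follows. ∎

## 4. Applications

### 4.1. Weighted graphs

Let $q>0$. Let $w$ be a non-negative, $\Gamma$-invariant function on the graphs on $[n]$, not identically zero, such that
$$w(G+e)\ge w(G)/q\qquad\text{whenever $e$ is a bridge added to }G. \tag{4.1}$$
Let $\mathcal R^w$ be a $\Gamma$-orbit drawn with probability proportional to $w$. An example is the weight $q^{\kappa(G)}$ on a bridge-addable class.

**Theorem 4.1.**

1. *If $q=1$, then $\mathcal R^w$ is connected with probability at least $11/37$.*
2. *The probability that $\mathcal R^w$ is connected has a positive lower bound depending only on $q$ if and only if $q<1/\rho\approx2.9558$.*

For labelled graphs, the double counting of [7] gives the bound $e^{-q}$ for every $q$. The threshold is thus caused by symmetries.

### 4.2. Maps and unrooted plane forests

An *embedded graph* is a graph with a cyclic ordering of the edges at each vertex. Unlabelled connected embedded graphs are the simple unrooted maps on oriented surfaces. The acyclic ones are the unrooted plane trees. A set of embedded graphs is bridge-addable if it is closed under adding a bridge at any positions in the cyclic orderings.

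**Theorem 4.2.** *The inequalities of Theorem 2.1 and the lower bounds of Theorem 4.1 also hold for embedded graphs.*

Take positive weights $(\omega_i)_{i\ge-1}$, and draw an unlabelled plane forest $\mathcal F_n$ of size $n$ with probability proportional to $\prod_v\omega_{\deg(v)-1}$. Conditioned on being connected, $\mathcal F_n$ is the simply generated unrooted plane tree of [11].

**Corollary 4.3.** *If $(\omega_i)$ is non-decreasing, then $\mathcal F_n$ is connected with probability at least $11/37$ for every $n$. More generally, this probability is bounded away from zero if $\sup_i\omega_i/\omega_{i+1}<\rho^{-1/2}$.*

No assumption is made on the radius of convergence of $\sum_i\omega_iz^i$, which may be zero.

## 5. Preliminaries

### 5.1. Counting orbits

Let $\mathscr S$ be a set of graphs on $[n]$ that is closed under relabelling. Call a linear map $M:\mathbb Q\mathscr S\to\mathbb Q\mathscr G_j$ *admissible* if it commutes with all relabellings, and each $M(G)$ is a linear combination of graphs obtained from $G$ by successively adding bridges.

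**Lemma 5.1.** *Let $M_i:\mathbb Q\mathscr S_i\to\mathbb Q\mathscr G_j$, $1\le i\le r$, be admissible. Suppose that the combined map $\bigoplus_i\mathbb Q\mathscr S_i\to\mathbb Q\mathscr G_j$ is injective. Then*
$$\sum_{i=1}^r\big|(\mathscr A\cap\mathscr S_i)/\Gamma\big|\le a_j .$$

*Proof.* The $\Gamma$-invariant vectors in $\mathbb Q(\mathscr A\cap\mathscr S_i)$ form a space whose dimension is the number of orbits. Since $\mathscr A$ is bridge-addable, $M_i$ maps this space into the $\Gamma$-invariant vectors of $\mathbb Q(\mathscr A\cap\mathscr G_j)$. Now compare dimensions. ∎

### 5.2. The bridge product

For connected graphs $A$ and $B$ on disjoint vertex sets, define
$$AB=\sum_{u\in V(A),\ v\in V(B)}(A\cup B+uv),$$
and extend this bilinearly. The product is commutative but not associative.

A graph is determined by its components, so
$$\mathbb Q\mathscr G_k[V]=\bigoplus_{\{V_1,\dots,V_k\}}\ \bigotimes_{i=1}^k\mathbb Q\mathscr G_1[V_i], \tag{5.1}$$
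where the sum runs over the partitions of $V$ into $k$ non-empty parts. For $k=2$, the map in Lemma 3.1 is the multiplication map on this space.

### 5.3. Schemes

A *scheme* with $k$ inputs and $j$ outputs is a list of $j$ fully bracketed products in which each of the symbols $1,\dots,k$ occurs exactly once. For example, $(12)3$ has three inputs and one output, and stands for $(x_1x_2)x_3$. The scheme $\{(13),(24),5\}$ has five inputs and three outputs.

A scheme $P$ defines an admissible map $M_P:\mathbb Q\mathscr G_k\to\mathbb Q\mathscr G_j$ as follows. Number the components of a graph so that their sizes satisfy
$$s_1\ge s_2\ge\dots\ge s_k. \tag{5.2}$$
Substitute them into $P$, take the disjoint union of the outputs, and sum over all numberings that satisfy (5.2). These numberings depend only on the vertex sets of the components. Hence $M_P$ is given by the same formula on arbitrary pure tensors in (5.1).

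## 6. Proof of the main result

### 6.1. Adding a bridge is injective (Proof of Lemma 3.1)

Fix $m\ge2$ disjoint connected graphs $B_1,\dots,B_m$, called *pieces*. A *$j$-forest* is a graph with $j$ components obtained from their union by successively adding bridges. We call the $m-j$ added edges its *links*.

**Claim.** *If a function $f$ from the $2$-forests to $\mathbb Q$ satisfies*
$$\sum_{e\text{ a link of }T}f(T-e)=0\qquad\text{for every $1$-forest }T, \tag{6.1}$$
*then $f=0$.*

The claim implies the lemma. Suppose that $\sum_Ff(F)F$ lies in the kernel, and fix $F_0\in\mathscr G_2[V]$. Take as pieces the components that remain when all bridges of $F_0$ are deleted. Then $F_0$ is a $2$-forest, and the links of any $1$-forest $T$ are exactly its bridges. The sum in (6.1) is therefore the coefficient of $T$ in the image, and so it vanishes. Thus $f(F_0)=0$.

We prove the claim by induction on $m$. For $m=2$ there is only one $2$-forest, and (6.1) says that $f$ vanishes on it. Let $m\ge3$.

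*Step 1: moving a leaf.* Fix a piece $B$ and two possible links $e_1,e_2$ from $B$ to other pieces. For a $2$-forest $F$ on the other $m-1$ pieces, set
$$g(F)=f(F\cup B+e_1)-f(F\cup B+e_2).$$
If $T$ is a $1$-forest on those pieces, then (6.1) applied to $T\cup B+e_i$ reads
$$f(T\cup B)+\sum_{e\text{ a link of }T}f\big((T-e)\cup B+e_i\big)=0 .$$
Subtracting the equations for $i=1,2$ shows that $g$ satisfies (6.1). By induction, $g=0$.

So $f$ is invariant under the following *move*: choose a piece that meets exactly one link, and replace that link by any other link at this piece.

*Step 2: moves connect all $2$-forests.* Consider a $2$-forest in which $B_i$ and $B_j$ lie in different components, and root the components at these pieces. Among the non-root pieces that are not linked to $B_i$, choose one farthest from its root. It meets exactly one link, so we may move it to $B_i$. Repeating this leaves $B_j$ isolated and makes the other component a star with centre $B_i$. Any two such stars are connected by moves.

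Hence $f$ takes a single value $f_{ij}=f_{ji}$ on all $2$-forests that separate $B_i$ from $B_j$. For distinct $i,j,l$, some $2$-forest separates $B_i$ from both $B_j$ and $B_l$, so $f_{ij}=f_{il}$. Therefore $f$ is constant, and (6.1) gives $(m-1)f=0$. ∎

### 6.2. A multiplicative basis

We construct a basis $\mathscr B[V]$ of $\mathbb Q\mathscr G_1[V]$ for each non-empty $V\subseteq[n]$, by induction on $|V|$. Consider the products $yz$ with $y\in\mathscr B[V_1]$ and $z\in\mathscr B[V_2]$, where $\{V_1,V_2\}$ is a partition of $V$. By (5.1) and Lemma 3.1, these products are linearly independent when indexed by the unordered pairs $\{y,z\}$. Complete them to a basis $\mathscr B[V]$.

We call the elements $x\in\mathscr B[V]$ *monomials*, with support $V$ and size $|x|=|V|$. They have two properties:

- A product of monomials with disjoint supports is a monomial.
- Every monomial is either irreducible or the product of a unique unordered pair of monomials.

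These bases need not be compatible with relabelling. We use them only to prove that admissible maps are injective.

Write a reducible monomial as $x=x_hx_l$, with a *heavy* factor $x_h$ and a *light* factor $x_l$, where $|x_h|\ge|x_l|$. If the sizes are equal, take as $x_h$ the factor whose own larger factor is larger, counting $0$ for an irreducible factor. Break any remaining tie in an arbitrary fixed way. We write $x_{hl}=(x_h)_l$, and so on. Finally, put
$$x^{(1)}=x_l,\qquad x^{(2)}=x_{hl},\qquad x^{(3)}=x_{hhl},\qquad\dots$$

A *$k$-collection* is a set of $k$ monomials whose supports partition $[n]$. By (5.1), the $k$-collections form a basis of $\mathbb Q\mathscr G_k$. A scheme maps each $k$-collection to a non-empty sum of $j$-collections, which we call its *outcomes*.

Call a family of schemes with $j$ outputs *decodable* if every outcome determines both the scheme and the collection of inputs. In that case the images of distinct basis vectors are non-zero and have disjoint supports in the basis of $j$-collections. The combined map is therefore injective, and Lemma 5.1 yields
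$$\sum_{P}a_{k(P)}\le a_j, \tag{6.2}$$
where $P$ runs over the family and $k(P)$ is its number of inputs.

### 6.3. Decodable families (Proof of Lemma 3.2)

Throughout, the sizes $s_i$ of the inputs are positive and satisfy (5.2).

**Part (a).** In an outcome of the scheme $\{(12),3,\dots,k+1\}$, the product $(12)$ is the unique largest member. Factorising it recovers the inputs. By (6.2), $a_{k+1}\le a_k$.

Next consider the two schemes
$$\{(12)3,\,4,\,5,\,6,\,7\}\qquad\text{and}\qquad\{(13),\,(24),\,5,\,6,\,7\}.$$
Let $x$ and $y$ be a largest and a second largest member of an outcome. For the first scheme, $x=(12)3$ and $|x_l|=s_3\ge s_4=|y|$. For the second, $\{x,y\}=\{(13),(24)\}$ and $|x_l|\le s_3<s_2+s_4\le|y|$. This identifies the scheme, and factorising recovers the inputs. Hence $2a_7\le a_5$.

**The schemes for parts (b) and (c).** Define
$$Q_3=(12)3,\qquad Q_4=(13)(24),\qquad Q_r=(Q_{r-1})\,r\quad(r\ge5),$$
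and
$$P_8=(Q_3\,7)\big((46)(58)\big),\qquad P_9=(Q_4\,8)\big((57)(69)\big).$$
For $k\ge10$, let $a,b,c,d,e,f,g$ denote the symbols $k-6,\dots,k$ in this order, and put
$$P_k=(Q'f)\Big(\big((ac)e\big)(dg)\Big).$$
Here $Q'$ is $Q_{k-6}$ applied to the symbols $1,\dots,k-7,b$.

Part (b) uses $Q_3$, $Q_4$ and all $P_k$ with $k\ge8$. Part (c) uses the eight schemes in the table below. We first check that their outcomes factorise as written.

**Lemma 6.1.** *Each outcome of one of these schemes arises from a numbering that satisfies (5.2) and makes the left factor of every product in the scheme the heavy one.*

*Proof.* For each product $XY$ in these schemes, there is an injection from the symbols of $Y$ to the symbols of $X$ that sends every symbol to a smaller one. This is seen by inspection. For the outermost product of $P_k$ with $k\ge10$, send $a,c,d,e,g$ to $1,2,3,b,f$. Thus $|X|\ge|Y|$, and the inequality is strict if $X$ has more symbols than $Y$.

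Suppose they have equally many symbols. Apart from two exceptions, $X$ and $Y$ then have the same bracketing, and the injection can be chosen to respect it. If $|X|=|Y|$, matched inputs must have equal sizes. Exchanging them swaps the values of $X$ and $Y$, preserves (5.2), and leaves the outcome unchanged. We make such exchanges wherever needed, working from the outermost product inwards.

The exceptions are the outermost products of $P_8$ and $P_{10}$. There the larger factor of $X$ is strictly larger than that of $Y$, since
$$s_1+s_2+s_3>s_4+s_6\qquad\text{and}\qquad s_1+s_2+s_3+s_5>s_4+s_6+s_8,$$
respectively. So the tie-breaking rule makes $X$ the heavy factor. ∎

Once the scheme is known, we can therefore recover the inputs by following heavy and light factors. It remains to identify the scheme from an outcome $x$.

**Part (b).** We begin with two observations about a value $y$ of $Q_r$.

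First, the size of its last input equals
$$\mu(y)=\begin{cases}|y_l|&\text{if }|y_l|\le|y_{hl}|,\\ |y_{ll}|&\text{otherwise.}\end{cases}$$
The second case occurs exactly when $r=4$.

Second, if $r\ge4$, the sequence $|y^{(1)}|,|y^{(2)}|,\dots$ begins with
$$s_r\le\dots\le s_5\le s_2+s_4>s_3 .$$
Its first strict descent is at position $r-3$, and so determines $r$.

Now apply the following tests in order.

1. For $Q_3$ we have $|x_l|\le|x_{hl}|$. For $Q_4$ and all $P_k$ we have $|x_l|>|x_{hl}|$.
2. For $Q_4$ we have $|x_{ll}|=s_4\le s_3=|x_{hl}|$. For every $P_k$ we have $|x_{ll}|=s_{k-3}+s_k>s_{k-1}=|x_{hl}|$.
3. For $P_k$, put $y=x_{hh}$. If $k\in\{8,9\}$, then $|x_{lhh}|=s_{k-4}\le s_{k-5}=\mu(y)$. If $k\ge10$, then $|x_{lhh}|=s_a+s_c>s_b=\mu(y)$.
4. If $k\in\{8,9\}$, the first test applied to $y$ distinguishes $Q_3$ from $Q_4$, and hence gives $k$. If $k\ge10$, the first descent for $y$ gives $r=k-6$.

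The family is decodable, and (6.2) proves (b).

**Part (c).** In the table, the second column lists the first terms of the sequence $\lvert x^{(1)}\rvert,\lvert x^{(2)}\rvert,\dots$, with the relation between consecutive terms. All entries follow from (5.2).

| Scheme | Sizes of $x^{(1)},x^{(2)},\dots$ | Further relation |
|---|---|---|
| $(((12)3)4)5$ | $s_5\le s_4\le s_3\le s_2$ | |
| $(((13)(24))5)6$ | $s_6\le s_5\le s_2+s_4>s_3$ | $\lvert x^{(2)}\rvert\le\lvert x^{(3)}_l\rvert=s_4$ |
| $(((14)(25))(36))7$ | $s_7\le s_3+s_6\le s_2+s_5>s_4$ | $\lvert x^{(2)}\rvert>\lvert x^{(3)}_l\rvert=s_5$ |
| $((13)(24))5$ | $s_5\le s_2+s_4>s_3$ | $\lvert x^{(1)}\rvert\le\lvert x^{(2)}_l\rvert=s_4$ |
| $((14)(25))(36)$ | $s_3+s_6\le s_2+s_5>s_4$ | $\lvert x^{(1)}\rvert>\lvert x^{(2)}_l\rvert=s_5$ |
| $((12)4)(35)$ | $s_3+s_5>s_4\le s_2$ | $\lvert x^{(3)}\rvert\ge\lvert x^{(1)}_h\rvert=s_3$ |
| $((13)5)((24)6)$ | $s_2+s_4+s_6>s_5\le s_3$ | $\lvert x^{(3)}\rvert<\lvert x^{(1)}_h\rvert=s_2+s_4$ |
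| $((14)(36))((25)7)$ | $s_2+s_5+s_7>s_3+s_6>s_4$ | |

The second column shows five mutually exclusive patterns:
$$(\le,\le,\le),\qquad(\le,\le,>),\qquad(\le,>),\qquad(>,\le),\qquad(>,>).$$
Whenever two schemes share a pattern, the third column separates them. So the family is decodable. It contains three schemes with five inputs, three with six, and two with seven. Now (6.2) proves (c). ∎

### 6.4. Graphs with many components (Proof of Lemma 3.3)

We use two ways of undoing the addition of bridges.

First, take $r$ disjoint connected graphs of the same size $s$, and an unlabelled tree $\theta$ of size $r$. A *$\theta$-join* is a graph obtained by adding $r-1$ bridges so that contracting the $r$ given graphs yields $\theta$. The added edges are exactly those bridges whose deletion leaves two parts with sizes divisible by $s$. Hence, given $r$, a $\theta$-join determines both $\theta$ and the original graphs.

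Second, by Lemma 3.1 there is a linear map $D$ with $D(AB)=A\otimes B$ for all disjoint connected graphs $A,B$ with $|A|>|B|$.

For $G\in\mathscr G_k$, let $m$ be the largest size of a component. Let $s$ be the least size shared by more than $L$ components, if there is one. We split $\mathscr G_k$ into three sets and define admissible maps from each to $\mathbb Q\mathscr G_{k-L}$. In every case the newly formed component is the unique largest one.

*The set $\mathscr S_1$: $s$ exists and $m\le Ls$.* For each tree $\theta$ of size $L+1$, send $G$ to the sum of all graphs obtained by replacing $L+1$ components of size $s$ with a $\theta$-join of them. Each summand determines $G$ and $\theta$. Hence these $t_{L+1}$ maps are jointly injective.

*The set $\mathscr S_2$: $s$ exists and $m>Ls$.* Fix a tree $\theta$ of size $L$. Choose a component $A$ of size $m$ and a $\theta$-join $J$ of $L$ components of size $s$. Replace these components by $AJ$, and sum over all choices.

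Now apply $D$ to the largest component, and undo the join in the smaller tensor factor. This is a linear operation that returns a positive multiple of the pair $(G,\theta)$. Hence these $t_L$ maps are jointly injective.

*The set $\mathscr S_3$: $s$ does not exist.* Since $k>L^2$, there are at least $L+1$ distinct component sizes. Fix a permutation $\pi$ of $[L]$. Choose a component $A$ of size $m$, and components $X_1,\dots,X_L$ having the $L$ smallest distinct sizes, in increasing order. Replace them by
$$(\cdots((AX_{\pi(1)})X_{\pi(2)})\cdots)X_{\pi(L)},$$
and sum over all choices.

Apply $D$ to the largest component, and then $L-1$ more times to the larger factor. This recovers the components, and the order of their sizes gives $\pi$. We obtain a positive multiple of $(G,\pi)$, so these $L!$ maps are jointly injective.

Each of $t_{L+1}$, $t_L$ and $L!$ is at least $t_L$. Lemma 5.1 therefore gives
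$$t_L\,\big|(\mathscr A\cap\mathscr S_i)/\Gamma\big|\le a_{k-L}\qquad(i=1,2,3).$$
Summing over $i$ completes the proof. ∎

## 7. Proofs of the applications

### 7.1. Weighted graphs

*Proof of Theorem 4.1.* By (4.1), the function $w(G)q^{-\kappa(G)}$ does not decrease when a bridge is added. For every $u\ge0$, the set of graphs on which it exceeds $u$ is thus bridge-addable and $\Gamma$-invariant. Let $a_k(u)$ be the orbit counts of this set. The total weight of the orbits with $k$ components is
$$W_k=q^k\int_0^\infty a_k(u)\,du .$$

For $q=1$, integrating $\sum_ka_k(u)\le\frac{37}{11}a_1(u)$ proves the first statement. For general $q$, integrating (2.2) gives
$$W_k\le q^{k-1}\rho^k\exp\!\big(Ck^{2/3}\log k\big)\,W_1\qquad(k\ge2).$$
These bounds are summable when $q<1/\rho$.

Conversely, give each unlabelled forest $G$ of size $n$ the weight $q^{\kappa(G)}$, and all other graphs weight zero. The trees have total weight $qt_n$, and the edgeless graph has weight $q^n$. The connection probability is thus at most $t_nq^{1-n}$. By (1.1), this tends to zero when $q\ge1/\rho$. ∎

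### 7.2. Maps and unrooted plane forests

*Proof of Theorem 4.2.* Define $AB$ as the sum of all embedded graphs obtained from $A\cup B$ by adding a bridge. Only the claim in Section 6.1 needs a new argument, because a position in a cyclic ordering depends on the other edges present.

We prove the claim more generally for pieces that may carry named dangling half-edges, called *legs*, which take part in the cyclic orderings. The case $m=2$ is unchanged.

For Step 1, let $F\cup B+e_1$ and $F\cup B+e_2$ be two $2$-forests related by a move. Insert two new legs $\ell_1,\ell_2$ into $F$ at the positions where $e_1,e_2$ arrive, in either order if these positions coincide. Call the result $F^*$. Deleting the links of $F^*$ leaves $m-1$ new pieces.

For a forest $E$ on the new pieces, form $E_i$ by extending $\ell_i$ to a link that meets $B$ where $e_i$ does, and erasing the other new leg. For $2$-forests $E$, put $g(E)=f(E_1)-f(E_2)$.

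Let $T$ be a $1$-forest on the new pieces. Deleting the link at $B$ from $T_1$ or from $T_2$ gives the same embedded graph. Deleting any other link $e$ from $T_i$ gives $(T-e)_i$. Hence $g$ satisfies (6.1). By induction $g(F^*)=0$, which says that $f$ is invariant under the move.

In Step 2, two stars with the same centre are still connected by moves: we move the leaves one at a time, each to its correct position relative to those already moved. The claim follows. Sections 5, 6.2–6.4 and the lower bounds in Section 7.1 now apply without change. ∎

*Proof of Corollary 4.3.* Put $\beta=\sup_i\omega_i/\omega_{i+1}$. Adding a bridge raises two degrees by one, so it multiplies the weight of a plane forest by at least $\beta^{-2}$. Thus (4.1) holds with $q=\beta^2$, and with $q=1$ if the weights are non-decreasing. Apply Theorem 4.2. ∎
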